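\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\cC{\mathcal C}
\def\cI{\mathcal I}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\def\tK{\tilde K^M}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Parshin Residues and Milnor $K$-Groups above the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a function field of dimension $d\geq 2$ over $\overline\F_p$. The Bass--Tate conjecture predicts that $K_n^M(F)$ is torsion for $n>d$. We show that, modulo torsion and after a finite extension, every element of these groups lies in the ideal generated by the elements of $K_d^M$ whose Parshin residues all vanish. Thus injectivity of the residues in degree $d$ implies the conjecture in the same dimension. The main step is a set of orthogonality relations for sums over hyperplane sections that split completely over a large finite field. We do not prove the conjecture itself.
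\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the Milnor $K$-groups of a field of characteristic $p$ in degrees larger than its transcendence degree. Bass and Tate proved that these groups are torsion in transcendence degree one, and asked whether this is always so \cite[question following 5.10]{BT}. The affirmative answer is known as the Bass--Tate conjecture; see \cite[5.2.9]{Deg} for a recent discussion and \cite{CP} for its role in the reconstruction of function fields.

Put $k=\overline\F_p$ and $\tK_n(F):=K_n^M(F)\otimes_\Z\Q$. By a function field we mean a finitely generated extension of $k$. A function field $F$ of dimension $d$ is expected to have two properties:

\medskip
(M-1) an element of $\tK_d(F)$ is determined by its residues along the valuations of rank $d$;

\smallskip
(M-2) $\tK_n(F)=0$ for $n>d$.
\medskip

\noindent
If (M-1) holds in dimension $d+1$, then (M-2) holds in dimension $d$ for a formal reason: $\tK_{d+1}(F)$ embeds in $\tK_{d+1}(F(t))$, where it has no residues of rank $d+1$. This argument says nothing when (M-1) is only known in dimension $d$.

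Our main theorem is unconditional. It says that the failure of (M-2) is generated by the failure of (M-1) in the same dimension. In particular, (M-1) for all function fields of dimension $d$ implies (M-2) for all of them.

Earlier results in higher dimension use the eigenvalues of Frobenius. Soul\'e \cite{So} and Kahn \cite{Ka} proved vanishing theorems in this way for smooth projective varieties of abelian type. Geisser \cite{Ge} deduced (M-2) from the Tate conjecture together with the agreement of rational and numerical equivalence. The expected $\ell$-adic description of $\tK_*(F)$ is discussed by Balkan and Schreieder \cite{BS}. Quotients of Milnor $K$-groups defined by valuations were studied by Mikami \cite{Mi} under the name of tropical $K$-groups.

\subsection{Statement of theorems and the Bass--Tate conjecture}

Let $F$ be a function field of dimension $d$, and put $V_F:=F^\times\otimes_\Z\Q$. Order $\Z^d$ lexicographically. A valuation $v:F^\times\to\Z^d$ has a \emph{Parshin residue}
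$$
\partial_v:\wedge^dV_F\longrightarrow\Q,\qquad f_1\wedge\cdots\wedge f_d\longmapsto\det\bigl(v(f_1),\ldots,v(f_d)\bigr).
$$
It factors through $\tK_d(F)$, because $v(f)$ and $v(1-f)$ are equal unless one of them is zero.

\begin{definition}
We write $\cI(F)\subset\wedge^dV_F$ and $N(F)\subset\tK_d(F)$ for the common kernels of all the $\partial_v$.
\end{definition}

Thus $N(F)$ is the image of $\cI(F)$, and (M-1) says that $N(F)=0$.

\begin{theorem}\label{wedge}
Let $X$ be a smooth projective variety of dimension $d\geq2$ over $k$, with function field $F$. Let $D\subset X$ be a strict normal crossings divisor, and let $u_0,\ldots,u_d$ be units on $X-D$. Then
$$
u_0\wedge\cdots\wedge u_d\in V_F\wedge\cI(F).
$$
\end{theorem}

\begin{theorem}\label{main}
Let $F$ be a function field of dimension $d\geq2$, let $n>d$, and put $m=\lfloor(n-1)/d\rfloor$. For every $\xi\in\tK_n(F)$ there is a finite extension $F'/F$ such that the image of $\xi$ lies in
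$$
N(F')^m\cdot\tK_{n-md}(F').
$$
\end{theorem}

\begin{corollary}\label{BTcor}
Let $d\geq2$. The Bass--Tate conjecture holds for all fields of transcendence degree $d$ over $\F_p$ if and only if $N(F)\cdot\tK_1(F)=0$ for all function fields $F$ of dimension $d$. In particular, it follows from either of the following statements.
\begin{itemize}
\item[\rm(a)] For every smooth projective variety $Y$ over $k$ of dimension $j$, with $2\leq j\leq d$, each element of $K_j^M(k(Y))$ that is unramified along all prime divisors of $Y$ is torsion.
\item[\rm(b)] For one prime $\ell\neq p$ and every function field $F$ of dimension $d$, the group $\bigcap_{s\geq1}\ell^sK_d^M(F)$ is torsion.
\end{itemize}
\end{corollary}

For threefolds, for example, the vanishing of $\tK_4$ is reduced to the vanishing of the unramified $\tK_2$ of surfaces and the unramified $\tK_3$ of threefolds.

These results fall short of the Bass--Tate conjecture. We cannot show that $\tK_1(F)$ annihilates $N(F)$, and we prove neither (a) nor (b). The proof counts points over finite fields, so it does not apply in characteristic zero.

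\medskip
After a remark on the method, Section \ref{background} collects the facts about residues and hyperplane sections that we need. Theorem \ref{wedge} is proved in Section \ref{presentations}, and its consequences in Section \ref{consequences}. The appendix contains a monodromy computation.

\subsection{Remark on Garland's method}

Dually, Theorem \ref{wedge} is about a form $\varphi$ in $d+1$ variables that becomes a combination of residues whenever one variable is held fixed. We evaluate $\varphi$ on hyperplane sections, any $d$ of which meet in $\F_q$-rational points. Fixing the $i$th variable writes $\varphi$ as a sum over the intersection of the other $d$ hyperplanes. This gives $d+1$ expressions for one function. We choose the expressions of least norm and show that they are so close to orthogonal that they must all be zero. An induction then replaces the hyperplanes by the given functions $u_i$, one at a time.

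The idea of getting exact vanishing from a cochain of least norm and a spectral estimate is Garland's \cite{Ga}. For the estimates we use the codegree criterion for quasi-random graphs \cite{CGW} and the theorem of Lang and Weil \cite{LW}.

\section{Background and notation}\label{background}

\subsection{Residues and general position}

Let $X$ be as in Theorem \ref{wedge}, and write $V=V_F$. A valuation $v:F^\times\to\Z^d$ is trivial on $k$ and has a centre on $X$. For a divisor $B$, let $v(B)$ be the value of a local equation of $B$ at this centre. If the centre is a closed point $x$, let $\mu_v$ be the least value of $v$ on the maximal ideal $\mathfrak m_x$.

\begin{lemma}\label{cone}
Let $v$ be centred at a closed point $x$, and let $t_1,\ldots,t_d$ generate $\mathfrak m_x$. Then
$$
\det\bigl(v(t_1),\ldots,v(t_d)\bigr)=\sum_{j=1}^d\det\bigl(v(t_1),\ldots,v(t_{j-1}),\mu_v,v(t_{j+1}),\ldots,v(t_d)\bigr).
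$$
\end{lemma}

\begin{proof}
We have $\mu_v=v(t_j)$ for some $j$. The $j$th term on the right equals the left side, and every other term has two equal entries.
\end{proof}

We say that $u_0,\ldots,u_d\in F^\times$ are in \emph{general position} if no two of their divisors share a component, and the union of the supports is a strict normal crossings divisor.

\begin{lemma}\label{genpos}
In Theorem \ref{wedge}, the element $u_0\wedge\cdots\wedge u_d$ is a rational linear combination of wedges of functions in general position.
\end{lemma}

\begin{proof}
Let $\Pi\subset\Pic(X)\otimes\Q$ be spanned by an ample class and the components of $D$. It has a basis of very ample classes $L_\alpha$. By Bertini's theorem, choose distinct prime divisors $B_{\alpha,\kappa}\in|L_\alpha|$, for $0\leq\kappa\leq d$, which are not contained in $D$ and whose union with $D$ has strict normal crossings. Let $s_\kappa$ be the linear map on $\Pi$ with $s_\kappa(L_\alpha)=B_{\alpha,\kappa}$.

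Since $k^\times$ is torsion, $V$ is the space of $\Q$-divisors with trivial class. For a divisor $B$ supported on $D$, put $\pi_\kappa(B)=B-s_\kappa([B])\in V$, and define
$$
\Theta(B_0,\ldots,B_d)=\frac1{(d+1)!}\sum_{\sigma}\pi_{\sigma(0)}(B_0)\wedge\cdots\wedge\pi_{\sigma(d)}(B_d),
$$
where $\sigma$ runs over the permutations of $\{0,\ldots,d\}$. This multilinear map is alternating: if $B_a=B_b$, the terms $\sigma$ and $\sigma\circ(a\,b)$ cancel. Also $\pi_\kappa(\dv u_i)=u_i$. Hence
$$
u_0\wedge\cdots\wedge u_d=\Theta(\dv u_0,\ldots,\dv u_d)
$$
is a combination of values of $\Theta$ at distinct components of $D$. After clearing denominators, each wedge occurring in such a value is in general position.
\end{proof}

\subsection{Split hyperplane sections}

From now until the end of Section \ref{presentations}, $u_0,\ldots,u_d$ are nonconstant and in general position. Embed $X$ in $\mathbb P^r$ by the sixth power of a very ample line bundle. For distinct points $z_a$ we then have
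\begin{equation}\label{jets}
H^0(X,\mathcal O(1))\longrightarrow\bigoplus_a\mathcal O(1)\otimes\mathcal O_X/\mathfrak m_{z_a}^{n_a}\quad\text{surjective whenever }\sum_an_a\leq7.
\end{equation}
Let $q$ run through the powers of $p$ for which $X$, the embedding, and all components of intersections of components of the $\dv u_i$ are defined over $\F_q$. All estimates $O(\cdot)$ and $o(\cdot)$ refer to $q\to\infty$ and are uniform in everything except these fixed data. Hyperplanes are defined over $\F_q$. A hyperplane is transverse to a point if it avoids it.

The following lemma is proved in the appendix.

\begin{lemma}\label{split}
Let $\cW$ be a set of boundedly many smooth, geometrically irreducible closed subvarieties of $X$ over $\F_q$, of bounded degree. Let $A\subset X(\F_q)$ consist of at most three points, none of which is a member of $\cW$. The number of hyperplanes that contain $A$, are transverse to every member of $\cW$, and meet every curve in $\cW$ only in $\F_q$-rational points is
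$$
q^{r-|A|}\Biggl(\prod_{\Gamma\in\cW,\ \dim\Gamma=1}\frac1{(\deg\Gamma-|A\cap\Gamma|)!}+o(1)\Biggr).
$$
\end{lemma}

A \emph{configuration} $e$ has slots $0,\ldots,d$. Slot $l$ is empty, or contains the \emph{fixed} entry $e_l=u_l$, or contains a \emph{variable} entry $e_l=H$, which is a hyperplane. The \emph{level} of $e$ is the set of slots with a fixed entry. Put $Z(u_l)=\dv u_l$ and $Z(H)=H\cap X$.

\begin{definition}
The configuration $e$ is \emph{good} if the divisors $Z(H)$ of its variable entries are smooth, no two of the $Z(e_l)$ share a component, the union of their supports has strict normal crossings, and all zero-dimensional strata of this union are $\F_q$-rational.
\end{definition}

Here the strata are $X$ and the connected components of the intersections of components. A smooth hyperplane section of a smooth connected projective variety of dimension at least two is connected. So all strata of a good configuration are defined over $\F_q$, and their number and degrees are bounded. For a stratum $W$, let $W^\circ$ be the set of its $\F_q$-points that lie on no smaller stratum. Removing an entry from a good configuration leaves a good configuration.

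Let $\cC$ be good, with an empty slot. Call $A\subset X(\F_q)$ \emph{admissible} if it has at most three points and contains no zero-dimensional stratum of $\cC$. Let $\cP(A)$ be the set of hyperplanes $H\supset A$ for which $(\cC,H)$ is good. By Lemma \ref{split},
\begin{equation}\label{count}
|\cP(A)|=q^{r-|A|}\bigl(\rho(A)+o(1)\bigr).
\end{equation}
For given $\cC$, the number $\rho(A)$ depends only on how many points of $A$ lie on each one-dimensional stratum. All the densities denoted by $\rho$ belong to a fixed finite set of positive numbers. We write $\E_A$ for the mean over $\cP(A)$.

\begin{lemma}\label{pair}
Suppose that $\cC$ has two empty slots. Let $A,A'$ be admissible sets of at most two points, such that no point of $A\cap A'$ lies on a one-dimensional stratum. For real functions $\beta$ on $\cP(A)$ and $\beta'$ on $\cP(A')$,
$$
\sum_{(\cC,H,H')\ {\rm good}}\beta(H)\beta'(H')
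=q^{2r-|A|-|A'|}\Bigl(\rho\cdot\E_A\beta\cdot\E_{A'}\beta'+o(1)\,(\E_A\beta^2)^{1/2}(\E_{A'}\beta'^2)^{1/2}\Bigr).
$$
Here $\rho>0$ depends only on how many points of $A$, $A'$ and $A\cap A'$ lie on each stratum of $\cC$.
\end{lemma}

\begin{proof}
Let $\chi(H,H')$ be the indicator function of the good pairs. Put
$$
\theta=\prod_\Sigma\frac1{(\deg\Sigma-|A\cap A'\cap\Sigma|)!},
$$
where $\Sigma$ runs over the two-dimensional strata of $\cC$. The one-dimensional strata of $(\cC,H')$ are those of $\cC$ and the curves $\Sigma\cap H'$.

All but a proportion $O(1/q)$ of the $H'\in\cP(A')$ satisfy $H'\cap A=A\cap A'$. For these, Lemma \ref{split} gives $\E_A\chi(\cdot,H')=\theta+o(1)$. For all but a proportion $O(1/q)$ of the pairs $H_1',H_2'$ of such hyperplanes, the curves $\Sigma\cap H_1'$ are all different from the curves $\Sigma\cap H_2'$. Lemma \ref{split}, applied to the strata of $(\cC,H_1')$ and $(\cC,H_2')$ together, then gives $\E_A\bigl(\chi(\cdot,H_1')\chi(\cdot,H_2')\bigr)=\theta^2+o(1)$.

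It follows that the mean over $H_1',H_2'$ of
$$
\Bigl(\E_A\bigl[(\chi(\cdot,H_1')-\theta)(\chi(\cdot,H_2')-\theta)\bigr]\Bigr)^2
$$
is $o(1)$. This mean is the sum of the fourth powers of the singular values of the kernel $\chi-\theta$. So that kernel has operator norm $o(1)$, and the lemma holds with $\rho=\theta\rho(A)\rho(A')$.
\end{proof}

\begin{lemma}\label{sample}
Let $A$ be admissible with $|A|\leq1$, and let $\Sigma$ be a two-dimensional stratum of $\cC$. For every real function $\beta$ on $\cP(A)$,
$$
q^{-2}\sum_{y\in\Sigma^\circ-A}\bigl(\E_{A\cup\{y\}}\beta-\E_A\beta\bigr)^2=o(1)\,\E_A\beta^2.
$$
\end{lemma}

\begin{proof}
Let $p_y$ be the proportion of the $H\in\cP(A)$ that contain $y$, and put $\epsilon_y(H)=p_y^{-1}1_{y\in H}-1$. The difference in the lemma is $\E_A(\beta\epsilon_y)$. The points of $\Sigma^\circ$ lie on no one-dimensional stratum, so \eqref{count} gives
$$
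\E_A(\epsilon_y^2)=O(q),\qquad \E_A(\epsilon_y\epsilon_{y'})=o(1)\quad(y\neq y').
$$
There are $O(q^2)$ points $y$. The Gram matrix of the $\epsilon_y$ therefore has norm $o(q^2)$, which is the assertion.
\end{proof}

\section{Local presentations}\label{presentations}

Fix a linear form $\varphi:\wedge^{d+1}V\to\Q$ that vanishes on $V\wedge\cI(F)$. By Lemma \ref{genpos}, Theorem \ref{wedge} will follow once we show that
\begin{equation}\label{goal}
\varphi(u_0\wedge\cdots\wedge u_d)=0.
\end{equation}

\subsection{Existence of a local presentation}

Fix a hyperplane $H_\infty$. Put $g(u_l)=u_l$, and let $g(H)\in V$ have divisor $Z(H)-Z(H_\infty)$. Call a good configuration \emph{full} if no slot is empty. For full $e$ set
$$
\Phi(e):=\varphi\bigl(g(e_0)\wedge\cdots\wedge g(e_d)\bigr),
$$
and let $e^j$ be obtained from $e$ by emptying slot $j$.

Let $Y_I$ be the set of full configurations of level $I$. Let $\cL_I$ be the space of functions on $Y_I$ of the form $\sum_{l\notin I}R_l(e^l)$, with real functions $R_l$. In particular $\cL_I=0$ when $I=\{0,\ldots,d\}$.

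For a good configuration $e$, let $W_i(e)$ be the intersection of the supports of the $Z(e_l)$ over the occupied slots $l\neq i$. The empty intersection is $X$. The irreducible components $W$ of $W_i(e)$ are strata, and we let $W_i^\circ(e)$ be the union of the sets $W^\circ$. For different occupied slots $i$, the sets $W_i^\circ(e)$ are disjoint.

If $e$ is full, then $W_i(e)$ is finite and is contained in $W_i^\circ(e^j)$ for every $j\neq i$. If $x$ lies on exactly one component of $Z(e_j)$, we write $m_j(x)$ for the multiplicity of that component. It is $1$ when $e_j$ is variable.

\begin{definition}
A \emph{local presentation} is a family of real numbers $c_{ij}(e,x)$, indexed by slots $i\neq j$, good configurations $e$ whose only empty slot is $j$, and points $x\in W_i^\circ(e)$, with the following property. For every $i$ and $I$, the function
$$
S_i(e):=\sum_{j\neq i}\ \sum_{x\in W_i(e)}m_j(x)\,c_{ij}(e^j,x)
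$$
on $Y_I$ is congruent to $\Phi$ modulo $\cL_I$. The \emph{level} of the coefficient $c_{ij}(e,x)$ is the level of $e$.
\end{definition}

\begin{proposition}\label{exists}
A local presentation exists for every $q$.
\end{proposition}

\begin{proof}
Let $B\subset\wedge^dV$ be spanned by the wedges of the finitely many elements $g(e_l)$. Fix $i$ and an entry $e_i$. The form $\omega\mapsto(-1)^i\varphi(g(e_i)\wedge\omega)$ vanishes on $B\cap\cI(F)$. Since $B$ has finite dimension, this form agrees on $B$ with a finite sum $\sum_v\lambda_{i,v}(e_i)\partial_v$.

For full $e$, expand each determinant using $v(g(H))=v(Z(H))-v(Z(H_\infty))$. A term with $Z(H_\infty)$ in slot $l$ depends only on $e^l$. So on $Y_I$ we have
$$
\Phi(e)\equiv\sum_v\lambda_{i,v}(e_i)\det\bigl(v(Z(e_l))\bigr)_{l\neq i}\pmod{\cL_I}.
$$
The determinant vanishes unless $v$ is centred at a point $x\in W_i(e)$. In that case $v(Z(e_l))=m_l(x)v(t_l)$, where the $t_l$ generate $\mathfrak m_x$. By Lemma \ref{cone}, the determinant equals $\sum_{j\neq i}m_j(x)\Delta_j$. Here $\Delta_j$ is the same determinant with $\mu_v$ in place of $v(Z(e_j))$, so it depends only on $v$ and $e^j$. Let $c_{ij}(e^j,x)$ be the sum of $\lambda_{i,v}(e_i)\Delta_j$ over the $v$ centred at $x$.
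\end{proof}

\subsection{Normalization}

Fix a level $I$, and let $J$ be its complement. We use three ways of changing a local presentation. In each of them $t$ is a real number, and the change is made wherever the coefficient in question is defined.

\medskip
(G-1) Take $j\in J$, $i\neq j$, a good configuration $e$ of level $I$ whose only empty slot is $j$, and a component $\Gamma$ of the curve $W_i(e)$. Add $t$ to $c_{ij}(e,x)$ for all $x\in\Gamma^\circ$.

On a full extension of $e$, this changes $S_i$ by $t$ times the intersection number $\Gamma\cdot Z(e_j)$. That number is $0$ if $e_j=u_j$, and it is independent of $e_j$ if $e_j$ is variable.

\medskip
(G-2) Take distinct $j,j'\in J$, a slot $i\notin\{j,j'\}$, a good configuration $\cC$ of level $I$ whose empty slots are $j,j'$, and $x\in W_i^\circ(\cC)$. For all entries $e_j,e_{j'}$, fixed or variable, add $t\,m_{j'}(x)$ to $c_{ij}((\cC,e_{j'}),x)$ and subtract $t\,m_j(x)$ from $c_{ij'}((\cC,e_j),x)$.

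This does not change $S_i$.

\medskip
(G-3) Take distinct $i,j\in J$, a good configuration $\cC$ of level $I$ whose empty slots are $i,j$, and $x\in W_i^\circ(\cC)$. Add $t$ to $c_{ij}((\cC,H),x)$ for all variable entries $H$ in slot $i$.

This changes $S_i$ only where $e_i$ is variable, and there by a function of $e^i$.

\medskip
Each change therefore gives another local presentation. It affects only coefficients whose level contains $I$. By orthogonal projection, we can arrange that the vector of coefficients of level $I$ is orthogonal to all these changes, for the standard inner product. We then call the presentation \emph{normalized at $I$}. In the notation of (G-1), (G-2) and (G-3) respectively, this means
\begin{align}
\sum_{x\in\Gamma^\circ}c_{ij}(e,x)&=0,\label{N1}\\
\E_{\{x\}}\,c_{ij}((\cC,\cdot),x)&=\E_{\{x\}}\,c_{ij'}((\cC,\cdot),x),\label{N2}\\
\E_\emptyset\,c_{ij}((\cC,\cdot),x)&=0.\label{N3}
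\end{align}
In \eqref{N3} the coefficient is extended by zero to the hyperplanes through $x$.

\subsection{The orthogonality relations}

Assume that $n:=|J|\geq1$ and that the presentation is normalized at $I$. For functions on $Y_I$ put
$$
\langle T,T'\rangle=q^{-nr}\sum_{e\in Y_I}T(e)T'(e),\qquad\|T\|^2=\langle T,T\rangle.
$$
For $j\in J$ and $i\neq j$ put
$$
T_{ij}(e)=\sum_{x\in W_i(e)}c_{ij}(e^j,x),\qquad
|c_{ij}|^2=q^{-(n-1)r-1}\sum c_{ij}(e,x)^2,\qquad |c|^2=\sum_{i,j}|c_{ij}|^2.
$$
The middle sum is over the coefficients of level $I$. For $l\in J$, let $R_l$ denote a function on the good configurations of level $I$ whose only empty slot is $l$. Put $|R_l|^2=q^{-(n-1)r}\sum R_l(e)^2$. We also regard $R_l$ as a function on $Y_I$.

\begin{proposition}\label{orth}
There is a constant $\kappa>0$, independent of $q$ and of the presentation, such that the following hold for large $q$.
\begin{itemize}
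\item[\rm(a)] $\kappa|c_{ij}|^2\leq\|T_{ij}\|^2\leq\kappa^{-1}|c_{ij}|^2$.
\item[\rm(b)] $\langle T_{ij},T_{ij'}\rangle\geq-o(1)|c|^2$ if $j'\neq j$.
\item[\rm(c)] $\langle T_{ij},T_{i'j'}\rangle=o(1)|c|^2$ if $i'\notin\{i,j\}$.
\item[\rm(d)] $\langle T_{ij},R\rangle=o(1)|c|\,\|R\|$ for all $R\in\cL_I$.
\end{itemize}
\end{proposition}

\begin{proof}
In each step we fix all entries except one or two. The resulting estimates are then summed over the entries that were fixed, using the Cauchy--Schwarz inequality.

\medskip
\emph{Step 1: one hyperplane.} Fix $e^j$, and write $a(x)=c_{ij}(e^j,x)$ and $a'(y)=c_{i'j}(e^j,y)$. By \eqref{count}, summing over the entry $H$ in slot $j$ gives
$$
q^{-r}\sum_HT_{ij}T_{i'j}
=q^{-1}\sum_{x=y}\bigl(\rho(\{x\})+o(1)\bigr)a(x)a'(x)
+q^{-2}\sum_{x\neq y}\bigl(\rho(\{x,y\})+o(1)\bigr)a(x)a'(y).
$$
There are $O(q)$ points $x$ and $y$, and $\rho(\{x,y\})$ depends only on the curves containing them. By \eqref{N1}, the second term is therefore
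$$
o(1)\,q^{-1}\Bigl(\sum a^2\Bigr)^{1/2}\Bigl(\sum a'^2\Bigr)^{1/2}.
$$
The first sum is empty unless $i=i'$. This proves (a), and (c) for $j'=j$. Likewise $q^{-r}\sum_HT_{ij}=q^{-1}\sum_x(\rho(\{x\})+o(1))a(x)$, so \eqref{N1} gives the case $l=j$ of
\begin{equation}\label{lower}
\langle T_{ij},R_l\rangle=o(1)\,|c|\,|R_l|\qquad(l\in J).
\end{equation}

\medskip
In the remaining steps $j\neq j'$ lie in $J$, and we fix a good configuration $\cC$ of level $I$ whose empty slots are $j,j'$. We write $H$ for the entry in slot $j$ and $H'$ for the entry in slot $j'$. Put
$$
[T,T']=q^{-2r}\sum_{(\cC,H,H')\ {\rm good}}TT',\qquad
a(H',x)=c_{ij}((\cC,H'),x),\qquad a'(H,y)=c_{i'j'}((\cC,H),y).
$$
Put $|a|^2=q^{-r-1}\sum a^2$, and define $|a'|$ in the same way. Finally put $b(H)=R_{j'}(\cC,H)$ and $|b|^2=q^{-r}\sum b^2$. In both (b) and (c) we have $i'\notin\{j,j'\}$, so $y$ runs over the $O(q^2)$ points of $W_{i'}^\circ(\cC)$.

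\medskip
\emph{Step 2: the case $i\neq j'$.} Here $W_i(\cC)$ is a surface too, and
$$
T_{ij}=\sum_{x\in W_i^\circ(\cC)\cap H\cap H'}a(H',x),\qquad
T_{i'j'}=\sum_{y\in W_{i'}^\circ(\cC)\cap H\cap H'}a'(H,y).
$$
A hyperplane in $\cP(\emptyset)$ contains $O(q)$ points of each surface. With \eqref{count}, this gives
\begin{equation}\label{bounds}
q^{-2}\sum_x\E_{\{x\}}a(\cdot,x)^2=O(|a|^2),\qquad
q^{-4}\sum_{x\neq y}\E_{\{x,y\}}a(\cdot,x)^2=O(|a|^2),
\end{equation}
the same bounds for $a'$, and $q^{-2}\sum_x\E_{\{x\}}b^2=O(|b|^2)$.

Put $\bar a(x)=\E_{\{x\}}a(\cdot,x)$, and define $\bar a'$ similarly. Let $\Sigma$ be a component of $W_i(\cC)$. Summing \eqref{N1} over $H'$ gives $\sum_{x\in\Sigma^\circ}|\cP(\{x\})|\,\bar a(x)=0$. The weights here are constant up to a factor $1+o(1)$. Hence
\begin{equation}\label{mean}
q^{-2}\sum_{x\in\Sigma^\circ}\bar a(x)=o(1)\,|a|.
\end{equation}

Apply Lemma \ref{pair} with $A=A'=\{x,y\}$, and bound the errors by \eqref{bounds}. We obtain
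$$
[T_{ij},T_{i'j'}]
=q^{-2}\sum_{x=y}\rho\,\bar a(x)\bar a'(x)
+q^{-4}\sum_{x\neq y}\rho\;\E_{\{x,y\}}a(\cdot,x)\;\E_{\{x,y\}}a'(\cdot,y)
+o(1)|a||a'|.
$$
In each sum $\rho$ depends only on the components containing $x$ and $y$. By Lemma \ref{sample}, replacing the two means in the second sum by $\bar a(x)$ and $\bar a'(y)$ costs $o(1)|a||a'|$. Adding the terms $x=y$ to that sum costs $O(q^{-2})|a||a'|$. By \eqref{mean}, the second term is thus $o(1)|a||a'|$.

The first sum is empty if $i\neq i'$. If $i=i'$, it is nonnegative, because $\bar a=\bar a'$ by \eqref{N2}. This proves (b), and (c) for $j'\notin\{i,j\}$.

Lemma \ref{pair} with $A=A'=\{x\}$ also gives
$$
[T_{ij},R_{j'}]=q^{-2}\sum_x\rho\,\bar a(x)\,\E_{\{x\}}b+o(1)|a||b|.
$$
By Lemma \ref{sample} we may replace $\E_{\{x\}}b$ by $\E_\emptyset b$. Then \eqref{mean} proves \eqref{lower} for $l\notin\{i,j\}$.

\medskip
\emph{Step 3: the case $i=j'$.} Now $W_i(\cC)$ is a curve, and $T_{ij}=\sum_{x\in W_i^\circ(\cC)\cap H}a(H',x)$. As in \eqref{N3}, set $a(H',x)=0$ for $x\in H'$. A hyperplane in $\cP(\emptyset)$ contains $O(1)$ of the points $x$ and $O(q)$ of the points $y$. So
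$$
q^{-3}\sum_{x,y}\E_{\{y\}}a(\cdot,x)^2=O(|a|^2),\qquad
q^{-3}\sum_{x,y}\E_{\{x,y\}}a'(\cdot,y)^2=O(|a'|^2),
$$
and $q^{-1}\sum_x\E_{\{x\}}b^2=O(|b|^2)$. Lemma \ref{pair} with $A=\{x,y\}$ and $A'=\{y\}$ gives
$$
[T_{ij},T_{i'j'}]=q^{-3}\sum_{x,y}\rho\;\E_{\{y\}}a(\cdot,x)\;\E_{\{x,y\}}a'(\cdot,y)+o(1)|a||a'|.
$$
By \eqref{N3} and Lemma \ref{sample},
$$
q^{-3}\sum_{x,y}\bigl(\E_{\{y\}}a(\cdot,x)\bigr)^2=o(1)|a|^2.
$$
This completes the proof of (c). Next apply Lemma \ref{pair} to $[T_{ij},R_{j'}]$ with $A=\{x\}$ and $A'=\emptyset$. The main terms vanish by \eqref{N3}, and the errors sum to $o(1)|a||b|$. This completes the proof of \eqref{lower}.

\medskip
\emph{Step 4: proof of {\rm(d)}.} Write $R=\sum_{l\in J}R_l$ with $\sum_l|R_l|^2$ as small as possible. For each $\cC$ as above, we may add a constant to $R_j(\cC,\cdot)$ and subtract it from $R_{j'}(\cC,\cdot)$ without changing $R$. By minimality,
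$$
\E_\emptyset R_j(\cC,\cdot)=\E_\emptyset R_{j'}(\cC,\cdot).
$$
Lemma \ref{pair} with $A=A'=\emptyset$ then gives $\langle R_j,R_{j'}\rangle\geq-o(1)|R_j||R_{j'}|$. By \eqref{count} we also have $|R_l|=O(\|R_l\|)$. Hence $\sum_l|R_l|^2=O(\|R\|^2)$, and (d) follows from \eqref{lower}.
\end{proof}

\subsection{The induction and the proof}

\begin{proof}[Proof of Theorem \ref{wedge}]
Take $q$ large, and start with a local presentation from Proposition \ref{exists}. List the proper subsets $I$ of $\{0,\ldots,d\}$ in order of increasing size. We show by induction that the coefficients of level $I$, and of all earlier levels, can be made zero.

Suppose this has been done for the levels before $I$. Normalize at $I$, which does not affect those levels. For $e\in Y_I$ and $j\in I$, the coefficient $c_{ij}(e^j,x)$ has level $I-\{j\}$, so it is zero. On $Y_I$ we therefore have
$$
S_i=\sum_{j\in J,\ j\neq i}T_{ij}\qquad(0\leq i\leq d).
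$$
For any $i$ and $i'$, the difference $R=S_i-S_{i'}$ lies in $\cL_I$. By Proposition \ref{orth}(d),
$$
\|R\|^2=\langle S_i-S_{i'},R\rangle=o(1)\,|c|\,\|R\|.
$$
Thus $\|S_i-S_{i'}\|=o(1)|c|$.

Now take $j\in J$ and $i\neq j$. Since $d\geq2$, there is a slot $i'\notin\{i,j\}$. Parts (a) and (c) of the proposition give
$$
\langle T_{ij},S_i\rangle=\langle T_{ij},S_{i'}\rangle+\langle T_{ij},S_i-S_{i'}\rangle=o(1)|c|^2.
$$
On the other hand, parts (a) and (b) give
$$
\langle T_{ij},S_i\rangle\geq\kappa|c_{ij}|^2-o(1)|c|^2.
$$
Summing over $i$ and $j$, we find $\kappa|c|^2\leq o(1)|c|^2$. The term $o(1)$ does not depend on the presentation. So $|c|=0$ when $q$ is large, and all coefficients of level $I$ vanish. This completes the induction.

Every coefficient has a proper subset as its level. We have thus obtained a local presentation whose coefficients are all zero. The configuration $e=(u_0,\ldots,u_d)$ is full, and $\cL_I=0$ at its level. Hence $\Phi(e)=S_0(e)=0$, which is \eqref{goal}.
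\end{proof}

\section{Consequences for Milnor $K$-groups}\label{consequences}

For a finite extension $F'/F$, the map $\tK_n(F)\to\tK_n(F')$ is injective, because its composite with the norm is multiplication by the degree. It sends $N(F)$ into $N(F')$, because valuations of $F'$ restrict to $F$.

We use de Jong's theorem \cite[Theorem 4.1]{dJ} in the following form. Given finitely many elements of $F^\times$, some finite extension of $F$ has a smooth projective model on which they are units outside a strict normal crossings divisor.

\subsection{Generation above the dimension}

\begin{proof}[Proof of Theorem \ref{main}]
By de Jong's theorem and Theorem \ref{wedge}, every symbol of length $d+1$ lies in $N(F')\cdot\tK_1(F')$ for some finite extension $F'$. Apply this to the first $d+1$ entries of each symbol occurring in $\xi$, and take a common finite extension. Then $\xi$ lies in $N(F')\cdot\tK_{n-d}(F')$. If $n-d>d$, repeat the argument with the finitely many factors of degree $n-d$. After $m$ steps we obtain the theorem.
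\end{proof}

\subsection{The criteria for vanishing}

\begin{proof}[Proof of Corollary \ref{BTcor}]
Milnor $K$-theory commutes with directed unions of fields. Together with the injectivity above, this reduces the conjecture in transcendence degree $d$ to (M-2) for function fields of dimension $d$. The equivalence now follows from Theorem \ref{main} with $n=d+1$. It remains to show that each of (a) and (b) implies $N(F)=0$ in dimension $d$.

Assume (a). We prove by induction on $j\leq d$ that $N(F)=0$ in dimension $j$. For $j=1$, a function without zeros or poles lies in $k^\times$, which is torsion. For $j\geq2$, let $\xi\in N(F)$. After a finite extension, we may assume that $F=k(Y)$ with $Y$ smooth and projective. Let $Z\subset Y$ be a prime divisor and let $w:k(Z)^\times\to\Z^{j-1}$ be a valuation. Composing the order along $Z$ with $w$ gives a valuation $v:F^\times\to\Z^j$ with $\partial_v=\pm\partial_w\circ\partial_Z$. Hence the tame symbol $\partial_Z\xi$ lies in $N(k(Z))$, which is zero by induction. A multiple of $\xi$ is therefore unramified, and $\xi=0$ by (a).

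Assume (b), and let $\xi\in K_d^M(F)$ have its image in $N(F)$. After a finite extension, $\xi$ is a sum of symbols of units on $U=X-D$, with $X$ and $D$ as in Theorem \ref{wedge}. Choose a finite field over which all these data are defined. The cup products of the Kummer classes of the units give a class in $H^d(U,\Z_\ell(d))$ that is fixed by Frobenius.

By the weight spectral sequence of $(X,D)$ and Deligne's purity theorem \cite{De}, the kernel of the iterated residue map
$$
H^d(U,\Q_\ell(d))\longrightarrow\bigoplus_x\Q_\ell
$$
has negative weights. Here $x$ runs over the zero-dimensional strata of $D$. The residues of our class are of the form $\pm\partial_v\xi$, so they vanish. The class is therefore torsion, and is killed by some power $\ell^a$.

The norm residue theorem $K_d^M(F)/\ell^s\simeq H^d(F,\mu_{\ell^s}^{\otimes d})$ of Rost and Voevodsky \cite{Vo} now shows that $\ell^a\xi\in\ell^sK_d^M(F)$ for every $s$. By (b), $\xi$ is torsion.
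\end{proof}

\section{Appendix}

We prove Lemma \ref{split}. The argument is the usual one for the uniform position principle; see Harris \cite{Ha}, and Entin \cite{En} for splitting statistics over finite fields. We include it because we need several curves, base points, and arbitrary characteristic.

\begin{proof}[Proof of Lemma \ref{split}]
We first work over $k$. Let $\Lambda$ be the projective space of hyperplanes containing $A$. By \eqref{jets} it has dimension $r-|A|$.

Let $W\in\cW$ have dimension $w$. Failure of transversality at a given point of $W-A$ imposes $w+1$ independent linear conditions on $\Lambda$. At a point of $W\cap A$ it imposes $w\geq1$ conditions. So the hyperplanes transverse to all members of $\cW$ form a dense open subset $\Lambda'\subset\Lambda$.

For a curve $\Gamma\in\cW$ put $n_\Gamma=\deg\Gamma-|A\cap\Gamma|$, which is at least $3$. Let $\tilde\Lambda\to\Lambda'$ parametrize a hyperplane $H$ together with an ordering of each set $(H\cap\Gamma)-A$. This is an \'etale torsor under $G=\prod_\Gamma\mathfrak S_{n_\Gamma}$. We claim that its monodromy group is all of $G$.

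Fix $\Gamma$. By \eqref{jets}, the triples $(H,y,y')$ with $H\in\Lambda$ and distinct $y,y'\in(H\cap\Gamma)-A$ form a projective bundle over an irreducible variety. So the image of the monodromy group in $\mathfrak S_{n_\Gamma}$ is doubly transitive.

Next choose $z\in\Gamma-A$ lying on no other curve of $\cW$, and consider the $H\in\Lambda$ tangent to $\Gamma$ at $z$. By \eqref{jets}:
\begin{itemize}
\item contact of order three at $z$ is one further condition;
\item tangency to a curve of $\cW$ at a point of $A$ is one further condition;
\item tangency to a curve of $\cW$ at a given point outside $A\cup\{z\}$ is two further conditions.
\end{itemize}
A general such hyperplane $H_0$ therefore has contact of order exactly two with $\Gamma$ at $z$, and meets the curves of $\cW$ transversally everywhere else.

Over the strict henselization of $\Lambda$ at $H_0$, the covers given by the residual intersections split into trivial sheets and one piece of degree two through $z$. That piece is integral, because the incidence variety is a projective bundle over $\Gamma-A$ and hence smooth. It is generically \'etale, because $\Lambda'$ is dense. So the monodromy group contains a transposition in $\mathfrak S_{n_\Gamma}$ that is trivial in the other factors. By double transitivity, the conjugates of this transposition generate $\mathfrak S_{n_\Gamma}$. This proves the claim.

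Thus $\tilde\Lambda$ is geometrically irreducible. It is defined over $\F_q$ by boundedly many equations and inequations of bounded degree. The Lang--Weil estimate \cite{LW} gives
$$
|\tilde\Lambda(\F_q)|=q^{r-|A|}\bigl(1+O(q^{-1/2})\bigr),
$$
with a uniform constant. Each hyperplane counted in the lemma has $|G|$ rational preimages in $\tilde\Lambda$, and every other hyperplane has none.
\end{proof}

\end{document}
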